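# One counter per level: a short completeness proof for the logic of graded weak and strict preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidal, Esteva and Godo gave a calculus for weak and strict fuzzy preferences over an arbitrary finite MTL-chain. Their completeness argument bulldozes a nested family of clusters in the canonical model. We replace that construction by one explicit definition: attach to each canonical world one natural-number counter for each positive truth degree. The resulting proof of strong completeness uses no clusters, no choice of orderings and no earlier modal completeness theorem. We also show that one axiom scheme of the printed calculus is unsound and must be deleted. Our proof does not use this scheme, so it gives completeness of both the printed and the corrected calculus.

## 1. Introduction

### Previous results

Van Benthem, Girard and Roy [1] axiomatized the two-valued modal logic of a preorder, its strict part and the universal relation. The difficulty is that the canonical relation of the strict box need not be the strict part of the canonical preorder. They repair this by Segerberg's bulldozing method [4].

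Bou, Esteva, Godo and Rodríguez [2] axiomatized the minimal modal logic of crisp frames over a finite residuated chain with truth constants. Building on both works, Vidal, Esteva and Godo [5] introduced a calculus $\mathsf P_{\mathbf B}$ with weak and strict boxes for the level cuts of a fuzzy preorder. Their main theorem [5, Theorem 5.7] states that it is sound and strongly complete. All references to [5], including the correction below, concern its arXiv version.

The argument in [5] is the only one I know. It imports the truth lemma from [2] and then:

1. analyses the strict clusters at each level;
2. shows how clusters at different levels are nested;
3. recursively chooses compatible orders on the clusters;
4. replaces each cluster by $\mathbb Z$ copies and defines new relations by cases;
5. verifies the new model by further case distinctions.

These steps occupy Lemma 5.6 and Appendix B of [5].

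### What is new

Definition (2) and Lemma 3 below replace all five steps. We also prove the truth lemma directly, so no modal result is assumed.

The statement in [5] needs one correction. As printed, $\mathsf P_{\mathbf B}$ contains a nestedness scheme for the strict boxes. This scheme is invalid whenever there are at least three truth values, so the soundness half of the printed theorem is false in those cases. Theorem 1 proves the completeness half exactly as printed, and proves the full equivalence once this scheme is deleted. It covers every finite MTL-chain, the whole language and arbitrary sets of premises. Theorem 2, which is not needed for Theorem 1, identifies the frames that the uncorrected calculus axiomatizes.

### Sources of ideas

The canonical model and the statement of Lemma 1 come from [2]. Lemma 2(c) and its proof are those of [5, Lemma 5.5]. Taking a product with $\mathbb N$ to remove reflexive points is folklore. The pattern "agree below coordinate $b$, compare at coordinate $b$" also occurs in Ignatiev's frame for polymodal provability logic [3].

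## 2. The logic and the theorem

Fix a finite MTL-chain $\mathbf B=(B,\wedge,\vee,\odot,\to,0,1)$, that is, a finite, linearly ordered, commutative, integral residuated lattice with $0<1$. Put $B^+=B\setminus\{0\}$, and let $k$ be the largest element below $1$. Recall that $x\to y=1$ iff $x\le y$, that $1\to y=y$, and that $x\le (x\to y)\to y$. Implication is antitone in its first argument and monotone in its second. We set $\min\emptyset=1$.

Formulas are built from variables and constants $\bar c$ ($c\in B$) using $\wedge,\vee,\odot,\to$ and the boxes $\Box_b$ ($b\in B$) and $\Box^<_b$ ($b\in B^+$). We abbreviate

$$\Diamond_0\varphi:=\bigwedge_{c\in B}\big(\Box_0(\varphi\to\bar c)\to\bar c\big).$$

### Semantics

A *preference model* $(X,P,e)$ consists of a nonempty set $X$, values $e(s,p)\in B$ for all $s\in X$ and variables $p$, and a map $P:X^2\to B$ satisfying

$$P(s,s)=1,\qquad P(s,t)\wedge P(t,u)\le P(s,u).$$

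Write $s\preceq_b t$ if $P(s,t)\ge b$. Write $s\prec_b t$ if $s\preceq_b t$ but not $t\preceq_b s$. Connectives and constants are evaluated pointwise in $\mathbf B$, and

$$e(s,\Box_b\varphi)=\min_{s\preceq_b t}e(t,\varphi),\qquad e(s,\Box^<_b\varphi)=\min_{s\prec_b t}e(t,\varphi).$$

We write $\Gamma\Vdash\varphi$ if, in every preference model, $\varphi$ has value $1$ at each world where all members of $\Gamma$ have value $1$.

Specifying $P$ is the same as specifying *nested preorders*: preorders $\preceq_b$ such that $\preceq_0$ is universal and ${\preceq_b}\subseteq{\preceq_a}$ for $a\le b$. One recovers $P$ by $P(s,t)=\max\{b:s\preceq_b t\}$.

### The calculus

As in [2, 5], the calculus is defined over a *propositional basis*. This is a finitary calculus that is sound and strongly complete for the propositional logic of $\mathbf B$ with constants and designated value $1$. It is applied to all formulas, with boxed formulas treated as atoms.

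The calculus $\mathsf L$ adds the following axioms for every box $\blacksquare$ of the language:

$$
\begin{array}{ll}
(\mathrm{M1}) & \blacksquare\bar 1\\
(\mathrm{M2}) & (\blacksquare\varphi\wedge\blacksquare\psi)\to\blacksquare(\varphi\wedge\psi)\\
(\mathrm{M3}) & \blacksquare(\bar c\to\varphi)\leftrightarrow(\bar c\to\blacksquare\varphi)\\
(\mathrm{C}) & \blacksquare(\bar k\vee\varphi)\to(\bar k\vee\blacksquare\varphi).
\end{array}
$$

It has two modal rules, which apply only to theorems. Rule (Mon) infers $\blacksquare\varphi\to\blacksquare\psi$ from $\varphi\to\psi$, and necessitation infers $\blacksquare\varphi$ from $\varphi$. The remaining axioms, in which strict boxes always have positive indices, are:

$$
\begin{array}{lll}
(\mathrm N) & \Box_a\varphi\to\Box_b\varphi & (a\le b)\\
(\mathrm T) & \Box_b\varphi\to\varphi\\
(4) & \Box_{a\wedge b}\varphi\to\Box_a\Box_b\varphi\\
(4^<) & \Box^<_{a\wedge b}\varphi\to\Box^<_a\Box^<_b\varphi\\
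(\mathrm B_0) & \varphi\to\Box_0\Diamond_0\varphi\\
(\mathrm{Inc}) & \Box_b\varphi\to\Box^<_b\varphi\\
(\mathrm{I1}) & \Box^<_b\varphi\to\Box_a\Box^<_b\varphi & (b\le a)\\
(\mathrm{I2}) & \Box^<_b\varphi\to\Box^<_b\Box_a\varphi & (b\le a)\\
(\mathrm{I3}) & \big(\Box^<_b\varphi\wedge(\psi\to\bar c)\big)\to\Box_b\big(\varphi\vee(\Box_b\psi\to\bar c)\big).
\end{array}
$$

Thus $\Gamma\vdash_{\mathsf L}\varphi$ means that $\varphi$ is derivable in the propositional basis from $\Gamma$ and the theorems of $\mathsf L$.

The calculus $\mathsf P_{\mathbf B}$ of [5, Definitions 4.3 and 5.2] is $\mathsf L$ together with

$$(\mathrm N^<)\qquad \Box^<_a\varphi\to\Box^<_b\varphi\qquad(0<a\le b).$$

This scheme is trivial if $|B|=2$ and invalid otherwise. To see this, let $0<a<1$ and take two worlds $s,t$ with $P(s,t)=1$ and $P(t,s)=a$, as in [5, Example 2.4]. Then $\prec_a$ is empty and $s\prec_1t$. Hence $\Box^<_a\bar0\to\Box^<_1\bar0$ has value $0$ at $s$.

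**Theorem 1.** *For every finite MTL-chain $\mathbf B$ and every set of formulas $\Gamma\cup\{\varphi\}$,*

$$\Gamma\vdash_{\mathsf L}\varphi\quad\Longleftrightarrow\quad\Gamma\Vdash\varphi.$$

*In particular, $\Gamma\Vdash\varphi$ implies $\Gamma\vdash_{\mathsf P_{\mathbf B}}\varphi$.*

### Soundness

Axioms (M1)–(M3), (C) and the modal rules hold for the box of any binary relation. For (M3) and (C), note that $x\mapsto(c\to x)$ and $x\mapsto k\vee x$ preserve minima, including the empty one. Axioms (N), (T), (4) and (Inc) hold because the $\preceq_b$ are nested preorders and ${\prec_b}\subseteq{\preceq_b}$.

In a preorder, a weak step and a strict step compose, in either order, to a strict step. Applied to $\preceq_{a\wedge b}$, this gives (I1), (I2) and $(4^<)$.

Axiom $(\mathrm B_0)$ holds because, for all $s,t,c$,

$$e(s,\varphi)\le(e(s,\varphi)\to c)\to c\le e(t,\Box_0(\varphi\to\bar c))\to c.$$

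For (I3), let $s\preceq_bt$. If $s\prec_bt$, then $e(s,\Box^<_b\varphi)\le e(t,\varphi)$. Otherwise $t\preceq_bs$, so $e(t,\Box_b\psi)\le e(s,\psi)$ and hence $e(s,\psi\to\bar c)\le e(t,\Box_b\psi\to\bar c)$. In either case the value of the antecedent at $s$ is at most that of the disjunction at $t$.

## 3. The canonical relations

Let $W$ be the set of maps from formulas to $B$ that respect the propositional connectives and constants and give value $1$ to every theorem of $\mathsf L$. By the defining property of the propositional basis,

$$\Gamma\vdash_{\mathsf L}\varphi\iff\text{every }v\in W\text{ with }v[\Gamma]\subseteq\{1\}\text{ has }v(\varphi)=1.\tag{1}$$

The *canonical relation* $Q$ of a box $\blacksquare$ is defined on $W$ by

$$vQw\iff\text{for every }\psi,\ v(\blacksquare\psi)=1\text{ implies }w(\psi)=1.$$

Write $R_b$ for the canonical relation of $\Box_b$, and $S_b$ for that of $\Box^<_b$.

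**Lemma 1.** *For every box $\blacksquare$ with canonical relation $Q$, every $v\in W$ and every $\varphi$,*

$$v(\blacksquare\varphi)=\min\{w(\varphi):vQw\}.$$

*Proof.* We first show that one side equals $1$ iff the other does. If the left side is $1$, so is the right side, by the definition of $Q$.

If the right side is $1$, then $\{\chi:v(\blacksquare\chi)=1\}\vdash_{\mathsf L}\varphi$ by (1). Let $\psi$ be the $\wedge$-conjunction of the finitely many premises used, or $\bar1$ if there are none. By (M1) and (M2), $v(\blacksquare\psi)=1$. Every $w\in W$ satisfies $w(\psi)\le k$ or $w(\varphi)=1$, so $\psi\to(\bar k\vee\varphi)$ is a theorem by (1). Now (Mon) and (C) give

$$1=v(\blacksquare\psi)\le v(\blacksquare(\bar k\vee\varphi))\le k\vee v(\blacksquare\varphi).$$

Since $B$ is a chain, $v(\blacksquare\varphi)=1$.

Apply this equivalence to $\bar c\to\varphi$. By (M3), it says that $c\le v(\blacksquare\varphi)$ iff $c\le w(\varphi)$ for all $w$ with $vQw$. As $c$ is arbitrary, the lemma follows. ∎

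**Lemma 2.**

- **(a)** *Each $R_b$ is a preorder, $R_b\subseteq R_a$ for $a\le b$, and $R_0$ is symmetric.*
- **(b)** *For $b>0$, we have $S_b\subseteq R_b$. If $uR_bvS_bw$ or $uS_bvR_bw$, then $uS_bw$.*
- **(c)** *For $b>0$, if $vR_bw$ and not $wR_bv$, then $vS_bw$.*

*Proof.* Reflexivity, transitivity and nestedness follow directly from (T), (4) and (N). Part (b) follows in the same way from (Inc), (I1) and (I2). For example, suppose $uR_bvS_bw$ and $u(\Box^<_b\varphi)=1$. Then $u(\Box_b\Box^<_b\varphi)=1$ by (I1), so $v(\Box^<_b\varphi)=1$, so $w(\varphi)=1$.

For symmetry, suppose $vR_0w$ and $w(\Box_0\psi)=1$, and put $c=v(\psi)$. Since $v(\psi\to\bar c)=1$, axiom $(\mathrm B_0)$ gives $w(\Diamond_0(\psi\to\bar c))=1$. Using first (Mon) and then the conjunct of this diamond indexed by $c$, we obtain

$$1=w(\Box_0\psi)\le w\big(\Box_0((\psi\to\bar c)\to\bar c)\big)\le c.$$

Thus $v(\psi)=1$, which proves $wR_0v$.

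For (c), choose $\psi$ with $w(\Box_b\psi)=1$ and $c:=v(\psi)<1$. If $v(\Box^<_b\varphi)=1$, then $v$ gives value $1$ to the antecedent of (I3). Since $vR_bw$,

$$1=w\big(\varphi\vee(\Box_b\psi\to\bar c)\big)=w(\varphi)\vee c.$$

Hence $w(\varphi)=1$, which proves $vS_bw$. ∎

## 4. One counter per level

Suppose $\Gamma\nvdash_{\mathsf L}\varphi$. By (1), some $v_0\in W$ has $v_0[\Gamma]\subseteq\{1\}$ and $v_0(\varphi)<1$. Let $U$ be its $R_0$-equivalence class. Every canonical relation is contained in $R_0$, so $U$ is closed under all of them.

Put

$$X=U\times\mathbb N^{B^+}.$$

A point $(v,x)\in X$ is a canonical world $v$ together with a counter $x_b$ for each $b>0$. Let $\preceq_0$ be universal. For $b>0$, declare $(v,x)\preceq_b(w,y)$ iff

$$
x_a=y_a\ \text{ for all }0<a<b,\quad\text{and}\quad
\begin{cases}
\text{(i)}\ \ x_b=y_b\text{ and }vR_bw,\quad\text{or}\\
\text{(ii)}\ x_b<y_b\text{ and }vS_bw.
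\end{cases}
\tag{2}
$$

Let $\prec_b$ be the strict part of $\preceq_b$.

Raising counter $b$ makes an $S_b$-step irreversible at level $b$. It creates no unwanted strict steps at other levels, because lower levels ignore this counter and higher levels never change it.

**Lemma 3.** *The relations $\preceq_b$ are nested preorders. Moreover, for every $(v,x)\in X$,*

$$
\begin{aligned}
\{w:(v,x)\preceq_b(w,y)\text{ for some }y\}&=\{w:vR_bw\}&&(b\in B),\\
\{w:(v,x)\prec_b(w,y)\text{ for some }y\}&=\{w:vS_bw\}&&(b\in B^+).
\end{aligned}
$$

*Proof.* For $b=0$, both sets in the first line are $U$. So let $b>0$. Since $S_b\subseteq R_b$, every $\preceq_b$-step projects to an $R_b$-step.

*Preorder.* Reflexivity holds by (i). Suppose $(u,x)\preceq_b(v,y)\preceq_b(w,z)$. The counters below $b$ agree throughout. If both steps have type (i), so does their composite. Otherwise $x_b<z_b$, one step projects into $S_b$, and the other projects into $R_b$. Then $uS_bw$ by Lemma 2(b), so the composite has type (ii).

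*Nestedness.* Let $0<a<b$. A $\preceq_b$-step fixes all counters up to and including $a$, and projects into $R_b\subseteq R_a$. It is therefore a $\preceq_a$-step of type (i).

*Weak successors.* We have already noted the inclusion from left to right. Conversely, $vR_bw$ gives $(v,x)\preceq_b(w,x)$.

*Strict successors.* Suppose $(v,x)\prec_b(w,y)$. If the step has type (ii), then $vS_bw$. If it has type (i), then $wR_bv$ fails, since otherwise the reverse step would also have type (i). So $vS_bw$ by Lemma 2(c).

Conversely, suppose $vS_bw$, and obtain $y$ from $x$ by adding $1$ to counter $b$. Then $(v,x)\preceq_b(w,y)$ by (ii). This step is strict because no $\preceq_b$-step decreases counter $b$. ∎

**Proof of Theorem 1.** Soundness was shown in Section 2. For completeness, the nested preorders (2) and the assignment $e((v,x),p)=v(p)$ define a preference model. We claim that

$$e((v,x),\chi)=v(\chi)$$

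for all $(v,x)\in X$ and all formulas $\chi$. Argue by induction on $\chi$. The propositional cases are immediate. For a strict box, the induction hypothesis, Lemma 3 and Lemma 1 give, in that order,

$$e((v,x),\Box^<_b\chi)=\min_{(v,x)\prec_b(w,y)}w(\chi)=\min_{vS_bw}w(\chi)=v(\Box^<_b\chi).$$

The case of $\Box_b$ is the same, with $\preceq_b$ and $R_b$.

At any point $(v_0,x)$, therefore, every member of $\Gamma$ has value $1$ and $\varphi$ does not. Hence $\Gamma\nVdash\varphi$. The last assertion of the theorem holds because $\mathsf P_{\mathbf B}$ extends $\mathsf L$. ∎

## 5. What the uncorrected calculus axiomatizes

One can also keep $(\mathrm N^<)$ and restrict the models. Consider the condition

$$P(s,t)>P(t,s)\ \Longrightarrow\ P(t,s)=0\qquad\text{for all }s,t.\tag{3}$$

**Theorem 2.** *The scheme $(\mathrm N^<)$ holds on a preference frame $(X,P)$ under all assignments iff $P$ satisfies (3). The calculus $\mathsf P_{\mathbf B}$, exactly as printed in [5], is sound and strongly complete for the preference models satisfying (3).*

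*Proof.* Under (3), $s\prec_bt$ implies $P(t,s)=0$, and hence $s\prec_at$ whenever $0<a\le b$. So $(\mathrm N^<)$ holds. If (3) fails, choose $s,t$ with $b=P(s,t)>a=P(t,s)>0$. Give $p$ value $0$ at $t$ and value $1$ elsewhere. Then $\Box^<_ap\to\Box^<_bp$ has value $0$ at $s$. This proves the first assertion and, with Section 2, soundness.

For completeness, define $W$ and $U$ using $\mathsf P_{\mathbf B}$ in place of $\mathsf L$. Lemmas 1 and 2 hold with the same proofs. In addition, $(\mathrm N^<)$ gives $S_b\subseteq S_a$ for $0<a\le b$.

One counter now suffices. On $U\times\mathbb N$, let $\preceq_0$ be universal. For $b>0$, put $(v,m)\preceq_b(w,n)$ iff

$$(m=n,\ vR_bw\text{ and }wR_bv)\quad\text{or}\quad(m<n\text{ and }vS_bw).$$

These are preorders by Lemma 2(a) and (b). They are nested because both the $R_b$ and the $S_b$ are.

Steps of the first kind are reversible at level $b$, while steps of the second kind are not reversible at any positive level. Thus $\prec_b$ consists exactly of the steps of the second kind, and (3) holds.

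Consequently the $\prec_b$-successors of $(v,m)$ project onto the $S_b$-successors of $v$. Its $\preceq_b$-successors project onto the $R_b$-successors of $v$, because $S_b\subseteq R_b$ and, by Lemma 2(c), $vR_bw$ implies $wR_bv$ or $vS_bw$. So the conclusions of Lemma 3 hold, and the induction in the proof of Theorem 1 applies unchanged. ∎
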